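\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Learning Mixtures of Stable Linear Systems\\
Optimal Trajectory Length in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how short the trajectories can be when $k$ stable linear systems with Gaussian noise have to be learnt efficiently from unlabeled outputs. For fixed stability constants and comparable mixing weights, we recover the autocovariances of every system to Frobenius error $\varepsilon$ from trajectories of length $O(\varepsilon^{-2}\log k)$, whatever the output dimension $d$. The running time and the number of trajectories are polynomial in $d$, $k$ and $1/\varepsilon$. The systems need not be separated or linearly independent, and their states may be hidden. The length is optimal: at length $o(\varepsilon^{-2}\log k)$, every estimator needs $k^{\omega(1)}$ trajectories. The earlier guarantee of Chen and Poor \cite{CP}, for fully observed and $\varepsilon$-separated systems, requires a length of order $\varepsilon^{-2}\sqrt{dk}$. Our algorithm learns the span of the moment generating functions of a block of outputs, one degree at a time.
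\end{abstract}

\section{Introduction}

We consider a population of $k$ linear time-invariant systems, the $j$-th of which evolves as
\begin{equation}\label{eq:model}
x_{t+1}=A_jx_t+w_t,\qquad y_t=C_jx_t+v_t .
\end{equation}
The output $y_t$ lies in $\R^d$, and $A_j$ has spectral radius less than one. The pairs $(w_t,v_t)$ are i.i.d.\ centered Gaussian vectors whose covariance depends on $j$. Each system is in steady state, so the law of its output is determined by the autocovariances $G_j(s)=\E_j[y_{t+s}y_t^\top]$. We are given $N$ independent trajectories $(y_1,\dots,y_T)$. Each comes from system $j$ with probability $\alpha_j$, and $j$ is not revealed. The task is to learn all the systems.

A long trajectory identifies its own system \cite{Sim,JP}. In many applications, however, there is one short record per patient or per device, and one hopes that a large $N$ makes up for a small $T$. Chen and Poor \cite{CP} gave the first efficient algorithm in this regime, for fully observed systems at distance $\Delta$ from each other. Once the systems are roughly known, they classify trajectories whose length is $\Delta^{-2}$, up to logarithmic factors. To find the systems in the first place, they need a length of order $\sqrt{dk}/\Delta^2$. This leaves open whether efficient learning really requires longer trajectories than classification.

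We show that it does not. Suppose that all the weights $\alpha_j$ are of order $1/k$. Let $\kappa$ bound the sum of the norms of the autocovariances, and let $\tau$ be their decay time. We learn every system to accuracy $\varepsilon$, in polynomial time, as soon as
\begin{equation}\label{eq:intro}
T\ \ge\ C\max\Big\{\frac{\kappa^2}{\varepsilon^2},\,\tau\Big\}\log (ek),
\end{equation}
where $C$ is universal. Equivalently, once $T\ge C\tau\log(ek)$, the error is of order $\kappa\sqrt{\log(ek)/T}$. A single trajectory estimates one given linear functional of the autocovariances with an error of order $\kappa/\sqrt T$, so the unknown labels cost only a factor $\sqrt{\log k}$. We also prove that the first term in \eqref{eq:intro} cannot be reduced without a number of trajectories that is superpolynomial in $k$. Hence \eqref{eq:intro} is optimal in the regime $\varepsilon=O(\kappa/\sqrt\tau)$, when $d$ and $\kappa/\varepsilon$ are polynomial in $k$.

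The proof uses five distant blocks of each trajectory. One block discards the trajectories whose system is far from a current guess. After recentering at this guess, the moment generating functions of a block under distant systems are nearly orthogonal in a suitable Hilbert space. We (i) learn the span of these functions, using the correlation between two blocks; (ii) locate one system as a local maximum of a cubic form on this span; and (iii) peel off the systems one by one, and repeat at half the scale. The key estimate behind (i) is a bound on the operator of multiplication by a quadratic form, which follows from the Hanson--Wright inequality.

\medskip\noindent
{\bf Notations.} For a matrix, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\ip{\cdot}{\cdot}$ is the trace inner product. The norm $\|\cdot\|_F$ is also used for tensors. For a sequence of matrices $G$ and an integer $h\ge1$, we let $\|G\|_{[h]}^2=\sum_{|s|\le h}\|G(s)\|_F^2$. We write $\PP_j$ and $\E_j$ for probability and expectation given that the trajectory comes from system $j$. The letters $c$ and $C$ denote positive universal constants that may change from line to line. Running times count arithmetic operations on real numbers. Gaussian sampling and the diagonalization of symmetric matrices are treated as polynomial-time primitives.

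\section{Related work}

The algorithm of \cite{CP} estimates, for each row, the span of the corresponding rows of the matrices $G_j(0)$ and of the matrices $G_j(1)$. It then compares pairs of trajectories in the resulting space of dimension $2dk$. This comparison is the source of the length $\sqrt{dk}/\Delta^2$, up to logarithmic, mixing and conditioning factors. The method is practical and uses few trajectories. We remove the dependence of the length on $d$ and reduce its dependence on $k$ to a logarithm, at the price of a polynomial number of trajectories whose degree is large.

The authors of \cite{BLMY} treat partially observed systems driven by known random inputs. They use very short trajectories, but assume that the Markov parameters of the $k$ systems are robustly linearly independent. The tensor method of \cite{RD} also uses inputs. Our lower bound, in which $k$ systems span only $O(\log k)$ dimensions, shows that some such assumption is needed to go below \eqref{eq:intro} in our model. For mixed linear regression with independent covariates, batches of size about $\sqrt k$ are used in \cite{K1}. In \cite{K2} the size is lowered to $\log k$ with a quasi-polynomial number of batches. Mixtures of finite Markov chains are studied in \cite{KTT,LJPY}.

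The idea of following a moment tensor of order $\log k$ through a nested sequence of $k$-dimensional subspaces is due to Liu and Li \cite{LL}, who also zoom in recursively on groups of nearby components. Diakonikolas and Kane \cite{DK} turned it into a general method. Polynomial-time algorithms of this kind have recently been obtained for Gaussian location mixtures \cite{TH} and for mixtures of linear regressions \cite{MLR}. In these models a component is described by a vector $\mu$, and the tensors $\mu^{\otimes s}$ have rank one. Here a component is described by a covariance matrix. A block of outputs only reveals the symmetrized powers of this matrix, and their flattenings do not have low rank. We therefore replace tensor products by products of polynomials in the Bargmann--Fock space \cite{Bar}, and obtain low rank from two distant blocks.

Three other ingredients are borrowed. We control quadratic statistics of a stable trajectory as in \cite{JP}, by combining the Hanson--Wright inequality with a bound on the norm of a block Toeplitz matrix. Second-order local search was applied to orthogonal tensor decomposition in \cite{GHJY}; our components can be arbitrarily close to each other, so the analysis is different. Finally, our lower bound is an analogue of that of \cite{RV} for spherical Gaussians, with a construction based on dual codes.

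\section{Main result}

We assume that three numbers $\alpha\in(0,1]$, $\kappa>0$ and $\tau\ge1$ are known, such that for every $j$,
\begin{equation}\label{eq:ass}
\alpha_j\ge\alpha,\qquad \sum_{|s|\ge g}\|G_j(s)\|\le\kappa e^{-g/\tau}\quad\text{for all integers }g\ge0 .
\end{equation}
Stability gives $\|G_j(s)\|\le M\rho^{|s|}$ for some $M$ and some $\rho\in(0,1)$. One may then take $\kappa=2M/(1-\rho)$ and $\tau=\max\{1,1/\log(1/\rho)\}$. Beyond \eqref{eq:ass}, we only use that the outputs are centered, stationary and Gaussian. The number $k\le1/\alpha$ and the dimensions of the states need not be known. Put $\ell=\log(e/\alpha)$.

\begin{theorem}[Learning the mixture]\label{th:main}
Let $h\ge1$, $0<\varepsilon\le\kappa$ and $0<\delta<1$. Assume that
\begin{equation}\label{eq:T}
T\ge C\Big(h+\Big(\frac{\kappa^2}{\varepsilon^2}+\tau\Big)\ell\Big).
\end{equation}
There is an algorithm that uses at most $\big(2dh\kappa/(\varepsilon\alpha)\big)^C\log(2/\delta)$ trajectories and operations, and returns a list of at most $k$ sequences $(\hat G(s))_{|s|\le h}$. With probability at least $1-\delta$, every $G_j$ is within $\varepsilon$ of an element of the list, and every element of the list is within $\varepsilon$ of some $G_j$, in the norm $\|\cdot\|_{[h]}$.
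\end{theorem}

If the $G_j$ are more than $2\varepsilon$ apart, then the list contains exactly one estimate of each. The next two corollaries are proved in Appendix \ref{app:cor}. The first one concerns the model of \cite{CP}.

\begin{corollary}[Observed states]\label{cor:A}
Assume that $y_t=x_t$ and that the covariance $W_j$ of $w_t$ satisfies $W_j\succeq I$. Apply Theorem \ref{th:main} with $h=1$ and $\varepsilon\le1$. From an estimate within $\varepsilon$ of $G_j$, one can compute $\hat A$ and $\hat W$ with
$\|\hat A-A_j\|_F\le2\kappa^{1/2}\varepsilon$ and $\|\hat W-W_j\|_F\le6\kappa^{3/2}\varepsilon$.
\end{corollary}

\begin{corollary}[Clustering]\label{cor:cl}
Assume that $\|G_i-G_j\|_{[h]}\ge\Delta$ for $i\ne j$, with $\Delta\le\kappa/\sqrt h$. Apply Theorem \ref{th:main} with $\varepsilon=\Delta/10$, and assign a new trajectory to the estimate closest to its empirical autocovariances. If the algorithm has succeeded, the assignment is wrong with probability at most $2k\exp(-cT\Delta^2/\kappa^2)$.
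\end{corollary}

The following lower bound holds regardless of the running time. It is proved in Appendix \ref{app:low}.

\begin{theorem}[Lower bound]\label{th:low}
Let $k=2^u$ with $u\ge30$, let $d\ge2u$, and let $0<\varepsilon\le1$. Consider the uniform mixtures of $k$ fully observed systems that have $W_j=I$, satisfy \eqref{eq:ass} with $\kappa=6$ and $\tau=2$, and are more than $2\varepsilon$ apart. An estimator that achieves the accuracy of Theorem \ref{th:main} on all of them, with $h=1$ and $\delta=1/3$, needs
\[
N\ge\frac13\Big(\frac{\log_2k}{480\,T\varepsilon^2}\Big)^{(\log_2k)/10}.
\]
\end{theorem}

Rescaling the outputs turns $\varepsilon$ into $6\varepsilon/\kappa$ in this bound, which accounts for the factor $\kappa^2$ in \eqref{eq:T}. We do not claim that the additive term $\tau\ell$ is necessary.

\section{Span of the Moment Generating Functions}

This section contains the main step of the proof, Theorem \ref{th:span} below. We divide the outputs by $\sqrt\kappa$, and assume from now on that $\kappa=1$. We fix $\beta=1/2000$ and set
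\begin{equation}\label{eq:par}
\lambda=c_4\ell,\quad \zeta=e^{-c_1\lambda},\quad m=\lceil c_2\lambda\rceil,\quad\sigma=e^{-c_3m},\quad R_*^2=c_5m,\quad g=\lceil c_5\tau m\rceil .
\end{equation}
The universal constants $c_1,\dots,c_5$ are chosen in this order, each large enough in terms of the previous ones. In this section and in \S\ref{sec:locate}, the generic constants $c,C$ do not depend on them. Let $L=\ell+\log(m+1)$. The choice of $c_4$ makes $L/\lambda$ as small as we wish.

\medskip\noindent
{\bf Blocks.} From each trajectory we extract five blocks of $n$ consecutive outputs, separated by gaps of length $g$. We stack each block into a vector of dimension $p=nd$, and add to it an independent $N(0,I_p)$ vector. This gives $Z_0,\dots,Z_4$. Under $\PP_j$, each $Z_b$ has law $N(0,\Sigma_j)$, where $\Sigma_j-I$ is the block Toeplitz matrix $[G_j(t-t')]_{t,t'\le n}$. By \eqref{eq:ass} and the Schur test,
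\[
\Sigma_j\in\mathcal S:=\{\Sigma:\ I\preceq\Sigma\preceq2I\}.
\]
We call a procedure \emph{efficient} if it succeeds with probability $1-\delta$ using $(2p/\alpha)^{O(1)}\log(2/\delta)$ trajectories and operations. Every estimate below is computed from fresh trajectories.

\medskip\noindent
{\bf Cells.} A \emph{cell} consists of a center $S\in\mathcal S$, a radius $R\ge R_*$, and at most $2/\alpha$ constraints of the form $\ip{\Sigma}{H}\le b$. Each $H$ is symmetric, with $\|H\|_F=1$ and $\|H\|\le10/R$. System $j$ \emph{violates} a constraint by $x$ if $\ip{\Sigma_j}{H}\ge b+x$. It is \emph{inside} if $\Sigma_j$ satisfies all the constraints, and \emph{near} if $D_j:=\|\Sigma_j-S\|_F\le6R$. We require of a cell that every system that is not near violates some constraint by $D_j/2$. In particular, inside systems are near. The first block serves as a filter:
\[
\chi=\mathbf 1\{Z_0^\top HZ_0\le b+\beta R\ \text{ for all the constraints}\},\qquad\pi_j=\alpha_j\PP_j(\chi=1).
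\]
The other blocks are recentered at $S$ by adding imaginary noise. With $\theta=\sqrt\lambda/R$ and independent $\xi_b\sim N(0,I_p)$, we let
\[
X_b=\sqrt\theta\,(Z_b+\mathrm iS^{1/2}\xi_b),\qquad K_j=\E_j[X_bX_b^\top]=\theta(\Sigma_j-S).
\]
We have $\|K_j\|\le\theta$ and $\|K_j\|_F=\sqrt\lambda D_j/R$. The choice of $c_5$ ensures that $\theta\le1/4$ and $12\theta^2\lambda\le\ell$.

\medskip\noindent
{\bf The Fock space.} Let $\gamma$ be a standard complex Gaussian vector in $\mathbb C^p$. For polynomials in $z\in\mathbb C^p$ with real coefficients, define $\ip{F}{F'}=\E[F(\gamma)\overline{F'(\gamma)}]$, and let $\mathcal F$ be the completion. Distinct monomials are orthogonal, and the adjoint of the multiplication by $z_a$ is $\partial_a$. For a real symmetric matrix $K$, write $q_K(z)=\frac12z^\top Kz$, so that $\ip{q_K}{q_{K'}}=\frac12\ip{K}{K'}$. The moment generating function of $X_b$ under $\PP_j$ is
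\[
f_j=e^{q_{K_j}}=\sum_{s\ge0}f_{j,s},\qquad f_{j,s}=q_{K_j}^s/s!,
\]
and therefore $\E_jF(X_b)=\ip{F}{f_j}$ for every polynomial $F$. We identify a linear map $U:\R^r\to\mathcal F$ with the $r$ functions $Ue_1,\dots,Ue_r$.

\begin{theorem}\label{th:span}
Given a cell, one can efficiently compute a map $U:\R^r\to\mathcal F$, with $r\le(m+1)/\alpha$, such that
\[
\|U^*U-I\|\le\sigma\qquad\text{and}\qquad\sqrt{\pi_j}\,\|f_j-UU^*f_j\|\le\zeta\quad\text{for every near }j.
\]
The functions $Ue_a$ are polynomials of degree at most $2m$, which can be evaluated with $(2p/\alpha)^{O(1)}$ operations.
\end{theorem}

The theorem rests on two lemmas. The first one controls the growth of errors from one degree to the next. The simpler bound $Cm\|K\|_F$ would only lead to a running time $k^{O(\log\log k)}$.

\begin{lemma}[Multiplication by a quadratic form]\label{lem:mult}
If $F$ has degree at most $2m$, then $\|q_KF\|$ and $\|q_K(\partial)F\|$ are at most
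$C\big(\sqrt m\|K\|_F+m\|K\|\big)\|F\|$.
\end{lemma}

The second one says that the blocks may be treated as independent, and the systems that are not near ignored. Its error terms do not depend on the dimension.

\begin{lemma}[Products over blocks]\label{lem:prod}
Let $1\le s\le4$, and let $F_1,\dots,F_s$ have degree at most $2m$ and norm at most $2$. Then $\Xi=\chi\prod_{b=1}^s\operatorname{Re}F_b(X_b)$ satisfies
\[
\Big|\E\,\Xi-\sum_{j\text{ near}}\pi_j\prod_{b=1}^s\ip{F_b}{f_j}\Big|\le\sigma^2,\qquad\E\,\Xi^2\le e^{Cm}.
\]
\end{lemma}

Note that $e^m$ and $1/\sigma$ are polynomial in $2/\alpha$. By the median-of-means estimator applied to each entry, any array of polynomially many expectations $\E\,\Xi$ can thus be estimated efficiently to Frobenius error $\sigma^2$.

\subsection{Gaussian inequalities}

We use three classical results.

\emph{Hanson--Wright inequality} \cite{HW}. If $\xi$ is standard Gaussian and $M$ is symmetric, then
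\[
\PP(|\xi^\top M\xi-\operatorname{tr}M|\ge x)\le2\exp\big(-c\min\{x^2/\|M\|_F^2,\ x/\|M\|\}\big).
\]
Consequently $\|\xi^\top M\xi-\operatorname{tr}M\|_{L^r}\le C(\sqrt r\|M\|_F+r\|M\|)$ for $r\ge1$.

\emph{Hypercontractivity} \cite[Ch.~5]{Jan}. A polynomial $Y$ of degree at most $2m$ in jointly Gaussian variables, with real or complex coefficients, satisfies $\|Y\|_{L^r}\le(r-1)^m\|Y\|_{L^2}$ for $r\ge2$.

\emph{Maximal correlation} \cite{KR}. If $(Y,Y')$ is Gaussian, then $|\operatorname{Cov}(\phi(Y),\phi'(Y'))|\le\varrho\,\|\phi(Y)\|_{L^2}\|\phi'(Y')\|_{L^2}$ for all $\phi,\phi'$. Here $\varrho$ is the largest correlation between a linear function of $Y$ and a linear function of $Y'$.

\begin{lemma}[The filter]\label{lem:filter}
If $j$ is inside, then $\pi_j\ge\alpha/2$. If $j$ violates a constraint by $2\beta R$, then $\PP_j(\chi=1)\le2e^{-cR^2}$. If $j$ is not near, then $\PP_j(\chi=1)\le2e^{-cRD_j}$.
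\end{lemma}

\begin{proof}
Apply the Hanson--Wright inequality to $M=\Sigma_j^{1/2}H\Sigma_j^{1/2}$, for which $\|M\|_F\le2$ and $\|M\|\le20/R$. It shows that $Z_0^\top HZ_0$ deviates by $x$ from $\ip{\Sigma_j}{H}$ with probability at most $2e^{-c\min\{x^2,xR\}}$. Take $x=\beta R$ for the first two claims, with a union bound over the constraints for the first. Take $x=D_j/3$ for the third.
\end{proof}

\begin{lemma}[Geometry of the $f_j$]\label{lem:geo}
For near $i$ and $j$, the inner product $\ip{f_i}{f_j}$ is positive, and
\[
\Big|\log\ip{f_i}{f_j}-\tfrac12\ip{K_i}{K_j}\Big|\le\ell,\qquad
\frac{\ip{f_i}{f_j}}{\|f_i\|\|f_j\|}\le e^{2\ell-\|K_i-K_j\|_F^2/4}.
\]
Moreover $1\le\|f_j\|\le e^{10\lambda}$ and $\|\sum_{s>m}f_{j,s}\|\le\zeta/2$.
\end{lemma}

\begin{proof}
For $\|K\|,\|K'\|<1$ we have $\ip{e^{q_K}}{e^{q_{K'}}}=\det(I-KK')^{-1/2}$. Indeed, when $K\succeq0$ this is the Gaussian integral $\E e^{q_{K'}(Y)}$ with $Y\sim N(0,K)$, and in each degree it is a polynomial identity in $K$. Hence
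\[
\log\ip{f_i}{f_j}=\sum_{s\ge1}\frac1{2s}\operatorname{tr}\big((K_iK_j)^s\big).
\]
The $s$-th trace is at most $\theta^{2s-2}\|K_i\|_F\|K_j\|_F\le36\lambda\theta^{2s-2}$ in absolute value. The terms with $s\ge2$ thus contribute at most $12\theta^2\lambda\le\ell$. This proves the first inequality, which implies the second and the upper bound on $\|f_j\|$. The lower bound holds because $f_{j,0}=1$. Finally,
\[
\sum_{s>m}\|f_{j,s}\|^2\le2^{-m}\sum_s2^s\|f_{j,s}\|^2=2^{-m}\det(I-2K_j^2)^{-1/2}\le2^{-m}e^{72\lambda},
\]
and this is at most $\zeta^2/4$ by the choice of $c_2$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:mult} and \ref{lem:prod}}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
By H\"older's inequality,
\[
\|q_KF\|\le\|q_K(\gamma)\|_{L^{2m}}\,\|F(\gamma)\|_{L^{2m/(m-1)}} .
\]
The real and imaginary parts of $q_K(\gamma)$ are centered quadratic forms in a real standard Gaussian vector. Their matrices have Frobenius norm at most $\|K\|_F$ and operator norm at most $\|K\|$. The Hanson--Wright inequality therefore bounds the first factor by $C(\sqrt m\|K\|_F+m\|K\|)$. Hypercontractivity bounds the second by $(1+\frac2{m-1})^m\|F\|\le e^4\|F\|$. The bound on $q_K(\partial)$ follows by taking adjoints.
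\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
We first bound the moments of one factor. The matrix $Q=\E_j[X_b\bar X_b^\top]=\theta(\Sigma_j+S)$ is real and satisfies $0\preceq Q\preceq I$. For real vectors $a$ and $a'$,
\[
\E_j\big[e^{a^\top X_b}\overline{e^{a'^\top X_b}}\big]=e^{q_{K_j}(a)}\,e^{q_{K_j}(a')}\,e^{a^\top Qa'} .
\]
Comparing Taylor coefficients in $a$ and $a'$ gives $\E_j|F(X_b)|^2=\E|\tilde F(Q^{1/2}\gamma)|^2$, where $\tilde F=e^{q_{K_j}(\partial)}F$. The substitution $z\mapsto Q^{1/2}z$ acts in each degree as a tensor power of $Q^{1/2}$, so it is a contraction of $\mathcal F$. Put $x_j=1+D_j/R$. By Lemma \ref{lem:mult},
\[
\|F(X_b)\|_{L^2(\PP_j)}\le\|\tilde F\|\le\sum_{s=0}^m\frac{(Cmx_j)^s}{s!}\|F\|\le x_j^me^{Cm}\|F\|.
\]
Hypercontractivity then gives
\begin{equation}\label{eq:mom}
\|F_b(X_b)\|_{L^{16}(\PP_j)}\le(Cx_j)^m .
\end{equation}

If $j$ is not near, then \eqref{eq:mom}, H\"older's inequality and Lemma \ref{lem:filter} bound both $|\E_j\Xi|$ and $\E_j\Xi^2$ by $2e^{-cR^2(x_j-1)}(Cx_j)^{8m}$. Since $x_j>7$ and $R^2\ge c_5m$, this is at most $\sigma^2/2$.

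If $j$ is near, then $x_j\le7$, and \eqref{eq:mom} gives $\E_j\Xi^2\le e^{Cm}$. By \eqref{eq:ass} and the Schur test, the cross-covariance between $Z_b$ and $(Z_{b'})_{b'>b}$ has operator norm at most $e^{-g/\tau}$. Both vectors have covariance at least $I$, so their maximal correlation is at most $e^{-g/\tau}$. Appending the independent vectors $\xi_b$ does not change it. We now detach the factors of $\Xi$ one at a time, and use \eqref{eq:mom} at each step:
\[
\Big|\E_j\Xi-\PP_j(\chi=1)\prod_b\ip{F_b}{f_j}\Big|\le e^{-g/\tau}e^{Cm}\le\sigma^2/2 .
\]
Averaging over $j$ with the weights $\alpha_j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:span}}

For $s=0,\dots,m$, we build a map $U_s$ from a space of dimension at most $1/\alpha$ to the homogeneous polynomials of degree $2s$, such that $\|U_s^*U_s-I\|\le\sigma$. We keep track of
\[
\epsilon_s=\max_{j\text{ near}}\sqrt{\pi_j}\,\|f_{j,s}-U_sU_s^*f_{j,s}\| .
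\]
We start with the constant polynomial $U_0=1$, for which $\epsilon_0=0$. Assume that $U_s$ is known and that $s<m$.

\medskip\noindent
{\bf Step 1} (Enlarging the space). Define a linear map $M$ by $M(v\otimes K)=q_K\cdot U_sv$, for $K$ symmetric. Its domain has dimension at most $p^2/\alpha$. The entries of $M^*M$ are expectations with respect to $\gamma$. By Lemma \ref{lem:mult} and hypercontractivity, the corresponding variances are at most $e^{Cm}$. By simulating $\gamma$, we efficiently obtain a symmetric matrix $\hat\Gamma$ with $\|\hat\Gamma-M^*M\|\le\sigma^3$.

Let $\Lambda$ be the diagonal matrix of the eigenvalues of $\hat\Gamma$ that exceed $\sigma^2$, and let the columns of $V$ be the corresponding orthonormal eigenvectors. Put $\tilde U=MV\Lambda^{-1/2}$. Then $\|\tilde U^*\tilde U-I\|\le\sigma$. Moreover, $Mv$ is within $2\sigma\|v\|$ of the range of $\tilde U$ for every $v$, since $\|M(I-VV^\top)\|^2\le\sigma^2+\sigma^3$.

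Let $j$ be near, and take $v=(U_s^*f_{j,s})\otimes K_j/(s+1)$, whose norm is at most $e^{C\lambda}$. We have
\[
f_{j,s+1}-Mv=\frac{q_{K_j}}{s+1}\,(f_{j,s}-U_sU_s^*f_{j,s}).
\]
The operator $\tilde U\tilde U^*$ is within $\sigma$ of the orthogonal projection onto the range of $\tilde U$. Since $\|K_j\|_F\le6\sqrt m$, Lemma \ref{lem:mult} gives
\begin{equation}\label{eq:enlarge}
\sqrt{\pi_j}\,\|f_{j,s+1}-\tilde U\tilde U^*f_{j,s+1}\|\le\frac{Cm}{s+1}\,\epsilon_s+e^{C\lambda}\sigma .
\end{equation}

\medskip\noindent
{\bf Step 2} (Reducing the dimension). Let $\mu_j=\tilde U^*f_j=\tilde U^*f_{j,s+1}$. By Lemma \ref{lem:prod} with two factors, we efficiently obtain a symmetric matrix within $2\sigma^2$, in operator norm, of
\[
\sum_{j\text{ near}}\pi_j\mu_j\mu_j^\top .
\]
This sum has rank at most $1/\alpha$. Let the columns of $E$ be the top $\lfloor1/\alpha\rfloor$ orthonormal eigenvectors of the estimate, or all of them if there are fewer. By Weyl's inequality, the remaining eigenvalues are at most $2\sigma^2$. Every unit vector $x$ orthogonal to the columns of $E$ thus satisfies $\pi_j\ip{x}{\mu_j}^2\le4\sigma^2$. In other words, $\sqrt{\pi_j}\|(I-EE^\top)\mu_j\|\le2\sigma$.

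Set $U_{s+1}=\tilde UE$. Then $\|U_{s+1}^*U_{s+1}-I\|\le\sigma$, and \eqref{eq:enlarge} yields
\[
\epsilon_{s+1}\le\frac{Cm}{s+1}\,\epsilon_s+e^{C\lambda}\sigma .
\]

\medskip\noindent
{\bf Step 3} (Summing the errors). A product of $a$ consecutive factors $Cm/(s+1)$ is at most $(Cm)^a/a!\le e^{Cm}$. Hence $\epsilon_s\le e^{Cm}\sigma$ for all $s\le m$. Let $U$ be the direct sum of $U_0,\dots,U_m$, whose ranges are orthogonal. By Lemma \ref{lem:geo} and the choice of $c_3$,
\[
\sqrt{\pi_j}\,\|f_j-UU^*f_j\|\le(m+1)e^{Cm}\sigma+\zeta/2\le\zeta .
\]
Finally, the values of $U_{s+1}$ at a point $z$ are known linear combinations of the values of $U_s$ multiplied by the monomials $z_az_{a'}$. Evaluating $U$ therefore takes $m$ matrix--vector products of polynomial size. \qed

\section{Proof of Theorem \ref{th:main}}

We first show how to find one of the outermost systems of a cell. We then use this procedure to turn a list that covers the $\Sigma_j$ at radius $R$ into a list that covers them at radius $R/2$.

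\subsection{Locating an outermost system}\label{sec:locate}

\begin{proposition}\label{prop:find}
Given a cell, one can efficiently either certify that no system is inside, or return a matrix $P\in\mathcal S$ with the following property. There is a near system $j_*$, which violates no constraint by $2\beta R$, such that
\[
\|P-\Sigma_{j_*}\|_F\le\beta R\qquad\text{and}\qquad D_i\le D_{j_*}+\beta R\quad\text{for every inside }i .
\]
\end{proposition}

\begin{proof}
Estimate $\E\chi$ to within $\alpha/8$. If the estimate is below $\alpha/4$, then no system is inside, by Lemma \ref{lem:filter}. Otherwise, the same lemma shows that the $\pi_j$ of the near systems add up to at least $\alpha/16$, so that
\[
\Theta:=\max_{j\text{ near}}\pi_j\|f_j\|^3\ge\alpha^2/16 .
\]
In the rest of the proof, all the sums run over near systems. We write $\approx$ and $\lesssim$ for equalities and inequalities that hold up to an additive error $e^{C\lambda}\zeta$. By the choice of $c_1$, such errors are negligible compared with any of the quantities $e^{-C\lambda}$ below.

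\medskip\noindent
{\bf Step 1} (A local maximum of a cubic form). Let $\cT=\sum_j\pi_jf_j^{\otimes3}$. Since all the $\ip{f_i}{f_j}$ are positive, $\|\cT\|_F\ge\Theta$. Compute the map $U$ of Theorem \ref{th:span}. By Lemma \ref{lem:prod} with three factors, we obtain a symmetric tensor $\hat\cT$ on $\R^r$ within $2r^{3/2}\sigma^2$ of $\sum_j\pi_j(U^*f_j)^{\otimes3}$ in Frobenius norm. The isometry $\bar U=U(U^*U)^{-1/2}$ is within $\sigma$ of $U$, so Theorem \ref{th:span} gives $\bar U^{\otimes3}\hat\cT\approx\cT$.

Apply Lemma \ref{lem:search} of Appendix \ref{app:search} to $\hat\cT$, with tolerance $\zeta$. It returns a unit vector $\hat u$. Put
\[
u=\bar U\hat u,\qquad a_j=\ip{u}{f_j},\qquad\nu=\sum_j\pi_ja_j^3 .
\]
The tensor $\bar U^{\otimes3}\hat\cT$ vanishes on the orthogonal complement of the range of $\bar U$, so the conclusions of that lemma hold for it in all of $\mathcal F$. Passing to $\cT$, we get
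\begin{equation}\label{eq:crit}
\nu\ge e^{-CL}\Theta,\qquad\sum_j\pi_ja_j^2f_j\approx\nu u,\qquad 2\sum_j\pi_ja_j\ip{v}{f_j}^2\lesssim\nu\quad\text{for all unit }v\perp u .
\end{equation}
In particular $\nu\ge e^{-C\lambda}$, so the relations $\approx$ and $\lesssim$ may be divided by $\nu$.

\medskip\noindent
{\bf Step 2} (The local maximum is localized). Define
\[
\omega_j=\frac{\pi_ja_j^3}{\nu},\qquad\bar K=\sum_j\omega_jK_j,\qquad\mathcal V=\sum_j|\omega_j|\,\|K_j-\bar K\|_F^2 .
\]
We claim that $\mathcal V\le CL$. Introduce the nonnegative symmetric weights
\[
\Omega_{ij}=\nu^{-2}\,\pi_ia_i^2\,\pi_ja_j^2\,\ip{f_i}{f_j}.
\]
The inner product of the second relation in \eqref{eq:crit} with $f_i$ reads $\nu a_i\approx\sum_j\pi_ja_j^2\ip{f_i}{f_j}$, and the right side is nonnegative. Hence $a_i\approx|a_i|$ and $\sum_j\Omega_{ij}\approx|\omega_i|$. Since $\sum_i\omega_i=1$, we also have $\sum_{i,j}\Omega_{ij}\approx1$.

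For each matrix entry $e$, let $\phi_{je}$ be the entry $e$ of $K_j-\bar K$, and put
\[
v_e=\nu^{-1}\sum_j\pi_ja_j^2\phi_{je}f_j .
\]
Then $\ip{v_e}{u}=\sum_j\omega_j\phi_{je}=0$. Let $J=\sum_e\|v_e\|^2$, and note that $J\le e^{C\lambda}$ by Minkowski's inequality. On the one hand,
\begin{equation}\label{eq:J}
J=\sum_{i,j}\Omega_{ij}\ip{K_i-\bar K}{K_j-\bar K}\approx\mathcal V-\frac12\sum_{i,j}\Omega_{ij}\|K_i-K_j\|_F^2 .
\end{equation}
On the other hand, the inequality $xy\le x^2/4+y^2$ gives
\[
\nu\|v_e\|^2=\sum_j\pi_ja_j^2\phi_{je}\ip{v_e}{f_j}\le\frac14\sum_j\pi_j|a_j|^3\phi_{je}^2+\sum_j\pi_j|a_j|\ip{v_e}{f_j}^2 .
\]
By \eqref{eq:crit} and $a_j\approx|a_j|$, the last sum is at most $(\nu/2+e^{C\lambda}\zeta)\|v_e\|^2$. Summing over $e$ yields $J\lesssim\mathcal V/4+J/2$, that is, $J\lesssim\mathcal V/2$. Together with \eqref{eq:J}, this shows that
\[
\mathcal V\lesssim\sum_{i,j}\Omega_{ij}\|K_i-K_j\|_F^2 .
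\]
Now $|a_j|\le\|f_j\|$, so Lemma \ref{lem:geo} and \eqref{eq:crit} give
\[
\Omega_{ij}\le(\Theta/\nu)^2e^{2\ell-\|K_i-K_j\|_F^2/4}\le e^{CL-\|K_i-K_j\|_F^2/4}.
\]
There are at most $e^{2\ell}$ pairs. For a large enough universal $C'$, the pairs with $\|K_i-K_j\|_F^2>C'L$ thus contribute at most $1$. The other pairs contribute at most $2C'L$. This proves the claim.

\medskip\noindent
{\bf Step 3} (Reading off the system). We have $\sum_j|\omega_j|\ge1$. By Markov's inequality, there is a near $j_*$ with
\[
\|K_{j_*}-\bar K\|_F^2\le2\mathcal V\qquad\text{and}\qquad|\omega_{j_*}|\ge\alpha/2 .
\]
It follows that $\pi_{j_*}\|f_{j_*}\|^3\ge\nu\alpha/2\ge e^{-CL}\Theta$. This has two consequences. First, $\pi_{j_*}\ge e^{-C\lambda}$, so by Lemma \ref{lem:filter} the system $j_*$ violates no constraint by $2\beta R$. Second, an inside system $i$ has $\frac\alpha2\|f_i\|^3\le\Theta\le e^{CL}\|f_{j_*}\|^3$. By Lemma \ref{lem:geo}, this gives $\|K_i\|_F^2\le\|K_{j_*}\|_F^2+CL$, and hence $D_i\le D_{j_*}+CR\sqrt{L/\lambda}$.

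It remains to compute $\bar K$. Apply Lemma \ref{lem:prod} with $F_1=F_2=F_3=U\hat u$ and $F_4=2q_H$, where $H$ ranges over the symmetric matrices with $\|H\|_F=1$. Since $\ip{2q_H}{f_j}=\ip{H}{K_j}$, we obtain, in Frobenius norm,
\[
\E\Big[\chi\prod_{b=1}^3\operatorname{Re}(U\hat u)(X_b)\ \operatorname{Re}(X_4X_4^\top)\Big]\approx\sum_j\pi_ja_j^3K_j=\nu\bar K .
\]
We estimate the left side and divide it by $\hat\cT(\hat u,\hat u,\hat u)\approx\nu$, which gives $\hat K\approx\bar K$. Let $P$ be the Frobenius projection of $S+\hat K/\theta$ onto the convex set $\mathcal S$; it is obtained by clipping the eigenvalues. Then $\|P-\Sigma_{j_*}\|_F\le CR\sqrt{L/\lambda}$. The choice of $c_4$ makes $C\sqrt{L/\lambda}\le\beta$.
\end{proof}

\subsection{Halving the radius}

\begin{proposition}\label{prop:half}
Let $R\ge R_*$. Let $\mathcal L\subset\mathcal S$ be a list of at most $k$ matrices such that every $\Sigma_j$ is within $R$ of $\mathcal L$ in Frobenius norm. One can efficiently compute a list $\mathcal L'\subset\mathcal S$ of at most $k$ matrices such that every $\Sigma_j$ is within $R/2$ of $\mathcal L'$, and every element of $\mathcal L'$ is within $\beta R$ of some $\Sigma_j$.
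\end{proposition}

\begin{proof}
Fix $S\in\mathcal L$. For $S'\in\mathcal S$ distinct from $S$, write $H(S')=(S'-S)/\|S'-S\|_F$. Since $\|S'-S\|\le1$, we have $\|H(S')\|\le1/\|S'-S\|_F$. For each $S'\in\mathcal L$ with $\|S'-S\|_F\ge R$, impose the constraint
\[
\ip{\Sigma-S}{H(S')}\le R .
\]
Every system with $D_j\le R$ is inside. If $D_j>6R$, pick $S'\in\mathcal L$ within $R$ of $\Sigma_j$. Then $\|S'-S\|_F\ge D_j-R$ and $\ip{\Sigma_j-S}{H(S')}\ge D_j-2R$, so this constraint is violated by $D_j-3R\ge D_j/2$. We have therefore defined a cell.

Run Proposition \ref{prop:find}, and stop if it certifies that no system is inside. Otherwise record $P$, and let $\rho=\|P-S\|_F$. We have $\rho\le7R$, and every inside system has $D_i\le\rho+2\beta R$. There are two cases.

If $\rho<R/10$, then all the inside systems are within $2\rho+2\beta R\le R/4$ of $P$, and we stop.

If $\rho\ge R/10$, we add the constraint
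\[
\ip{\Sigma-S}{H(P)}\le\rho-4\beta R
\]
and run Proposition \ref{prop:find} again on the new cell. An inside system $i$ that fails the new constraint satisfies
\[
\|\Sigma_i-P\|_F^2\le(\rho+2\beta R)^2-2\rho(\rho-4\beta R)+\rho^2=12\beta\rho R+4\beta^2R^2\le(R/4)^2 .
\]
The system $j_*$ violates the new constraint by $3\beta R$, so it cannot play the role of $j_*$ again. At most $k$ constraints are thus added before we stop, and the cell never has more than $2k$ constraints. When we stop, every system with $D_j\le R$ is within $R/4$ of a recorded matrix.

Do this for every $S\in\mathcal L$, and let $\mathcal L'$ be a maximal set of recorded matrices whose pairwise distances exceed $R/4$. Every $\Sigma_j$ is within $R/2$ of $\mathcal L'$. Each element of $\mathcal L'$ is within $\beta R$ of some $\Sigma_j$, and two elements cannot share the same $j$. Hence $|\mathcal L'|\le k$.
\end{proof}

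\subsection{Concluding steps}

Recall that $\kappa=1$, so that $\varepsilon\le1$. Choose
\[
n=\max\{2h,\ \lceil2R_*^2/\varepsilon^2\rceil\}.
\]
By \eqref{eq:par}, the five blocks and four gaps have total length $5n+4g\le C(h+(\varepsilon^{-2}+\tau)\ell)$, which is condition \eqref{eq:T}.

Every $\Sigma_j$ is within $\sqrt p$ of $I$. Let $a\ge0$ be the least integer with $2^aR_*\ge\sqrt p$. Starting from the list $\{I\}$, apply Proposition \ref{prop:half} with $R=2^aR_*,2^{a-1}R_*,\dots,R_*$. The final list has at most $k$ elements, and its Hausdorff distance to $\{\Sigma_1,\dots,\Sigma_k\}$ is at most $R_*$. There are polynomially many estimates in all. By a union bound the whole procedure is efficient, and since $p=nd$ its cost is as stated. We abort if it exceeds this cost.

For each $P$ in the final list, let $\hat G(s)$ be the average of the $d\times d$ blocks on the $s$-th block diagonal of $P-I$. If $\|P-\Sigma_j\|_F\le R_*$, convexity gives
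\[
\frac n2\,\|\hat G-G_j\|_{[h]}^2\le\sum_{|s|\le h}(n-|s|)\|\hat G(s)-G_j(s)\|_F^2\le\|P-\Sigma_j\|_F^2\le R_*^2 .
\]
Hence $\|\hat G-G_j\|_{[h]}\le\varepsilon$. Undoing the rescaling by $\sqrt\kappa$ proves Theorem \ref{th:main}. \qed

\appendix

\section{Local search for cubic forms}\label{app:search}

\begin{lemma}\label{lem:search}
Let $\cT$ be a symmetric tensor of order three on $\R^r$, and let $0<\zeta\le\|\cT\|_F$. In time polynomial in $r$ and $\|\cT\|_F/\zeta$, one can find a unit vector $u$ such that $\nu=\cT(u,u,u)$ satisfies
\[
\nu\ge\frac{\|\cT\|_F}{5r^{3/2}},\qquad\|\cT(u,u,\cdot)-\nu u\|\le\zeta,\qquad2\cT(u,v,v)\le\nu+\zeta\quad\text{for all unit }v\perp u .
\]
\end{lemma}

\begin{proof}
Write $\Phi(u)=\cT(u,u,u)$ and $M=\|\cT\|_F$. Some entry $\cT(e_a,e_b,e_c)$ has absolute value at least $Mr^{-3/2}$. By polarization, $48$ times this entry is a signed sum of the eight numbers $\Phi(\pm e_a\pm e_b\pm e_c)$. Since $\Phi$ is odd and these vectors have norm at most $3$, one of them, once normalized, gives $\Phi(u)\ge\frac6{27}Mr^{-3/2}$. We start from this $u$. For a unit vector $v\perp u$,
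\[
\Phi(u\cos\varphi+v\sin\varphi)=\Phi(u)+3\varphi\,\cT(u,u,v)+\tfrac32\varphi^2\big(2\cT(u,v,v)-\Phi(u)\big)+O(M|\varphi|^3).
\]
If the second condition fails, take $v$ along $\cT(u,u,\cdot)-\Phi(u)u$. If the third fails, take a top eigenvector $v$ of $\cT(u,\cdot,\cdot)$ restricted to $u^\perp$, with its sign chosen so that $\cT(u,u,v)\ge0$. In both cases, a step $\varphi=c\zeta/M$ increases $\Phi$ by at least a universal multiple of $\zeta^3/M^2$. Since $\Phi\le M$, there are at most $C(M/\zeta)^3$ steps.
\end{proof}

\section{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary \ref{cor:A}]
We drop the index $j$ and write $\Gamma=G(0)$. Then $I\preceq\Gamma\preceq\kappa I$, $G(1)=A\Gamma$ and $W=\Gamma-AG(1)^\top$. Also $AA^\top\preceq A\Gamma A^\top\preceq\Gamma$, so $\|A\|\le\sqrt\kappa$. Let $\hat\Gamma$ be the Frobenius projection of $\hat G(0)$ onto the matrices $\succeq I$, which is within $\varepsilon$ of $\Gamma$. Put $\hat A=\hat G(1)\hat\Gamma^{-1}$ and $\hat W=\hat\Gamma-\hat A\hat G(1)^\top$. Then
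\begin{align*}
\hat A-A&=\big(\hat G(1)-G(1)-A(\hat\Gamma-\Gamma)\big)\hat\Gamma^{-1},\\
\hat W-W&=\hat\Gamma-\Gamma-(\hat A-A)G(1)^\top-\hat A\big(\hat G(1)-G(1)\big)^\top .
\end{align*}
The first line gives $\|\hat A-A\|_F\le2\sqrt\kappa\,\varepsilon$, and hence $\|\hat A\|\le3\sqrt\kappa$. The second then gives the bound on $\hat W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cl}]
Index the estimates so that $\|\hat G_j-G_j\|_{[h]}\le\Delta/10$. The empirical autocovariances are $\bar G(s)=\frac1{T-s}\sum_{t=1}^{T-s}y_{t+s}y_t^\top$ for $0\le s\le h$, and $\bar G(-s)=\bar G(s)^\top$. Suppose that a trajectory of system $j$ is assigned to $i\ne j$. Let $O$ be the unit vector in the direction of $\hat G_i-\hat G_j$. Then $\ip{\bar G-\hat G_j}{O}\ge0.4\Delta$, and so $\ip{\bar G-G_j}{O}\ge0.3\Delta$.

Now $\ip{\bar G}{O}$ is a quadratic form in the stacked outputs, whose covariance has norm at most $\kappa$. The matrix of this form has blocks $O(t-t')/(T-|t-t'|)$ for $|t-t'|\le h$, and zero blocks elsewhere. Since $T\ge2h$, its Frobenius norm is at most $\sqrt{2/T}$ and its operator norm is at most $2\sqrt{2h+1}/T$. By the Hanson--Wright inequality, the event above has probability at most
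\[
2\exp\big(-cT\min\{\Delta^2/\kappa^2,\ \Delta/(\kappa\sqrt h)\}\big)=2\exp(-cT\Delta^2/\kappa^2).
\]
A union bound over $i$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:low}}\label{app:low}

Choose uniformly at random two nested subspaces $\mathcal C\subset\mathcal C'$ of $\mathbb F_2^{2u}$, of dimensions $u$ and $u+1$. There are at most $2^{0.94u}$ words of weight at most $u/5$. A nonzero word lies in $\mathcal C'$ with probability at most $2^{1-u}$, and in $\mathcal C^\perp$ with probability at most $2^{-u}$. Since $3\cdot2^{-0.06u}<1$, we may fix the subspaces so that all the nonzero words of $\mathcal C'$ and of $\mathcal C^\perp$ have weight greater than $u/5$.

Let $a=\varepsilon\sqrt{5/u}\le1/2$. To a word $b$, associate the system with $W=I$ and
\[
A_b=a\operatorname{diag}\big((-1)^{b_1},\dots,(-1)^{b_{2u}},0,\dots,0\big).
\]
Its autocovariances have norm at most $\frac43\,2^{-|s|}$, so \eqref{eq:ass} holds with $\kappa=6$ and $\tau=2$. For distinct $b,b'\in\mathcal C'$ we have $\|A_b-A_{b'}\|_F>2\varepsilon$. The lag-one autocovariances $A_b/(1-a^2)$ are therefore more than $2\varepsilon$ apart. Consider the uniform mixtures over $\mathcal C$ and over the coset $b_0+\mathcal C=\mathcal C'\setminus\mathcal C$. An estimator as in the statement distinguishes them with error probability at most $1/3$. Hence $N\cdot\mathrm{TV}\ge1/3$, where $\mathrm{TV}$ is the total variation distance between the laws of one trajectory under the two mixtures.

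Let $p_\pm$ be the densities of $T$ steps of the stationary scalar system with coefficient $\pm a$. Write $p_\pm=\bar p\,(1\pm\phi)$, with $\bar p=(p_++p_-)/2$. Under $\bar p$, the function $\phi$ has mean zero. Its variance $\mu\le1$ satisfies
\[
\mu\le\int(\sqrt{p_+}-\sqrt{p_-})^2\le\mathrm{KL}(p_+\|p_-)=\frac{2(T-1)a^2}{1-a^2}\le\frac{15\,T\varepsilon^2}{u}.
\]
Only the first $2u$ coordinates matter, and they are independent under each system. With respect to $\bar p^{\otimes2u}$, the mixture over a coset $b+\mathcal C$ has density
\[
\sum_{x\in\mathcal C^\perp}(-1)^{x\cdot b}\prod_{i:\,x_i=1}\phi_i ,
\]
where $\phi_i$ is $\phi$ applied to coordinate $i$. The terms of this sum are orthogonal, and the term $x=0$ is common to both mixtures. Denoting by $|x|$ the weight of $x$, we conclude that
\[
\mathrm{TV}\le\Big(\sum_{x\in\mathcal C^\perp\setminus\{0\}}\mu^{|x|}\Big)^{1/2}\le2^{u/2}\mu^{u/10}\le\Big(\frac{480\,T\varepsilon^2}{u}\Big)^{u/10}.
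\]
This gives the stated bound on $N$. \qed

\end{document}
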